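\documentclass[amsmath,amssymb,twocolumn]{revtex4}
\begin{document}

\title{Four-Quark Mesons in Inclusive $B$ Decays\\
--How Many Must There Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the $X(3872)$ belongs to a four-quark multiplet, its production in $B$ decays forces that of its partners. We derive optimal lower bounds on their inclusive rate, allowing arbitrary interactions with the spectator quark. The known $SU(3)$ bound $15/8$ for two-body decays is sharpened and extended to any recoiling system. At leading order in the heavy quark limit, chirality and parity leave the $1^{++}$ state at most $2/3$ of the rate into the $(0,1,2)^{++}$ triplet. The triplet of nonets is then produced at least $\frac32(7-\sqrt{17})\simeq4.3$ times as often as an $X(3872)$ of flavour $u\bar u$, and at least $24/11$ times as often for any mixing with the isosinglet. In the symmetry limit the measured inclusive $X(3872)$ rate implies $\psi$ yields of at least $(3.9\pm0.9)\times10^{-4}$ and $(2.0\pm0.4)\times10^{-4}$, respectively. A parity argument shows that at least half of these $\psi$ are slow.
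\end{abstract}

\maketitle

\section{Introduction}

The slow $\psi$ in $B$ decays have been a puzzle for more than twenty years. Below 1 GeV the direct spectrum \cite{BABAR} lies above the NRQCD curve \cite{BSW}, by a branching ratio of about $6\times10^{-4}$ \cite{BMPPR}. The explanations on offer include: (i) a strange hybrid recoiling against the $\psi$ \cite{CHW}; (ii) soft colour rearrangements \cite{EIR}; (iii) decays of hidden charm four-quark states \cite{CH,BMPPR}.

Scenario (iii) was made quantitative by Bigi, Maiani, Piccinini, Polosa and Riquer \cite{BMPPR}. They placed the $X(3872)$ in a nonet $X_j$ and derived from $SU(3)$ that
\begin{equation}\label{old}
\sum_{i,j}\Gamma(B^+\to P_iX_j)\geq\frac{15}{8}\,\Gamma(B^+\to K^+X_{u\bar u}),
\end{equation}
with $P_i$ the light pseudoscalars. With a common branching ratio into $\psi$ this gave a yield above $3.8\times10^{-5}$. They reached $3.8\times10^{-4}$ by means of two further factors, presented as guesses: 2.5 for other spins and 4 for heavier recoiling mesons.

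Later work has not replaced these guesses by bounds, as far as we know. Burns {\it et al.} \cite{BURNS} added up the observed exotic states with assumed couplings to heavier kaons, and found that a threefold larger yield would help the fit. Maiani, Polosa and Riquer \cite{MPR} included $X_{u\bar u}$--$X_{d\bar d}$ mixing in two-body decays. The inclusive rate has been measured \cite{LHCB} and analyzed with NRQCD factorization \cite{BMR,LC,BOEFT}. That framework gives spin partners in the ratios $1:3:5$, but it assumes that the spectator quark plays no role. For a four-quark state with velocity below 0.3 in the $B$ frame this is a strong assumption. The two-body rates indeed depend on the spectator: $B(B^0\to K^0X)/B(B^+\to K^+X)=0.50\pm0.14\pm0.04$ \cite{BELLE1}.

Here we leave the spectator interactions arbitrary and establish three points. (i) The flavour bound extends to inclusive decays, so that data can replace the factor 4. (ii) The $V-A$ interaction forces the production of spin partners, so that a derived $3/2$ can replace the factor 2.5. (iii) The median $\psi$ momentum is bounded for any spin and polarization of the parent.

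The production bounds are derived in Sect.~\ref{prod}. Their consequences for $B\to\psi+X$ and $B\to\eta_c+X$ follow in Sect.~\ref{foot}, and Sect.~\ref{concl} sums up.

\section{Four-Quark Multiplets \& their Production in Non-leptonic $B$ Decays}
\label{prod}

In an S wave four-quark state with $J^{PC}=1^{++}$, the $c\bar c$ pair has spin $S=1$ and the remaining degrees of freedom have spin 1 as well \cite{VOL}. Heavy quark spin symmetry then supplies $0^{++}$ and $2^{++}$ partners with $S=1$, and a $1^{+-}$ partner with $S=0$ \cite{PARTNERS}. We write the flavour state of the $X(3872)$ as
\begin{equation}
x=c_\phi\,\frac{u\bar u+d\bar d}{\sqrt2}+s_\phi\,\frac{u\bar u-d\bar d}{\sqrt2},\qquad|\phi|\leq45^\circ,
\end{equation}
with $c_\phi=\cos\phi$ and $s_\phi=\sin\phi$. The choice of Ref.~\cite{BMPPR} is $\phi=45^\circ$.

Let $\Gamma_+$ and $\Gamma_0$ be the inclusive $X(3872)$ rates in $B^+$ and $B^0$ decays through $b\to c\bar cs$. Their mean $\Gamma_X$ is the quantity relevant at the $\Upsilon(4S)$; we neglect the lifetime difference. Let $N_J$ be the rate summed over the $J^{++}$ nonet, which by isospin is the same for $B^+$ and $B^0$.

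Two hypotheses will be used:
\begin{itemize}
\item[(F)] The states form nonets and their production respects $SU(3)$, as in Ref.~\cite{BMPPR}.
\item[(H)] The decay is described by the limit $m_b,m_c\to\infty$ at fixed $\eta=4m_c^2/m_b^2<1$, at leading power and with the hard vertex at tree level. The pair is created in an S wave and the heavy spins decouple. The $s$ quark forms a jet which couples to soft fields only through a Wilson line \cite{SCET}.
\end{itemize}
Nothing is assumed about the soft dynamics beyond its symmetries.

\subsection{Flavour partners, for any recoil}

We first assume (F) alone. The decay starts from the flavour state $v=u\bar s$ or $d\bar s$, a member of an octet. Arrange the recoil states, of any multiplicity, into irreducible $SU(3)$ multiplets. Different multiplets add incoherently, so it is enough to bound each of them. Only $1$, $8$, $10$, $\overline{10}$ and $27$ can occur.

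For the last three we use an argument that will serve again. Let $v$ belong to an irreducible representation of dimension $d$. Let the recoil multiplet $R$, of dimension $d_R$, occur once in the product of that representation with $8$, and be inequivalent to it. Then $R$ can accompany only the octet part $x_8$ of $x$. By Schur's lemma the rate is $k\|P_R(\bar x_8\otimes v)\|^2$, with $P_R$ the projector on $R$ and $k$ a constant. The sum over the nonet does not depend on $v$, and so equals $k\,d_R/d$. Hence
\begin{equation}\label{schur}
\frac{\Gamma_{+,0}}{N_1}=\frac{d}{d_R}\,\|P_R(\bar x_8\otimes v)\|^2,
\end{equation}
where $\|x_8\|^2=1-\frac23c_\phi^2\leq\frac23$.

For the $27$ this ratio is at most $\frac{8}{27}\cdot\frac23$. The decuplets lie in the antisymmetric part of $8\otimes8$, which carries at most half the squared norm of a product vector. For them the ratio is at most $\frac{8}{10}\cdot\frac12\cdot\frac23$. In all three cases
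\begin{equation}\label{exotic}
\Gamma_{+,0}\leq\tfrac{4}{15}N_1 .
\end{equation}

An octet or singlet recoil is a special case of a nonet $r_{q\bar q'}$. There are four invariant couplings, those of Ref.~\cite{BMPPR}:
\begin{align}
M(B^+)={}&r_{u\bar s}\big[(A+B)X_{u\bar u}+BX_{d\bar d}+(B+C)X_{s\bar s}\big]\nonumber\\
&+\big[(C+D)r_{u\bar u}+Dr_{d\bar d}+(A+D)r_{s\bar s}\big]X_{u\bar s}\nonumber\\
&+A\,r_{d\bar s}X_{u\bar d}+C\,r_{u\bar d}X_{d\bar s}.
\end{align}
The $B^0$ amplitude follows from $u\leftrightarrow d$. We allow complex couplings, so that
\begin{align}
N_1={}&3(|A|^2+|B|^2+|C|^2+|D|^2)\nonumber\\
&+2\,{\rm Re}\,(A+C)(B+D)^* .
\end{align}
The $X(3872)$ amplitudes do not involve $C$ and $D$. Minimizing over these gives $C=(A-3B)/8$, $D=(B-3A)/8$ and
\begin{equation}\label{min}
N_1\geq\tfrac{21}{8}(|A|^2+|B|^2)+\tfrac94\,{\rm Re}\,AB^* .
\end{equation}

For $X_{u\bar u}$ one has $\Gamma_+=|A+B|^2$ and $\Gamma_0=|B|^2$. Eq.~(\ref{min}) then implies
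\begin{equation}\label{two}
N_1\geq\frac{15}{8}\Gamma_++3\Big(\sqrt{\Gamma_0}-\tfrac12\sqrt{\Gamma_+}\Big)^2 .
\end{equation}
The right-hand side equals $\frac38(7\Gamma_++8\Gamma_0-8\sqrt{\Gamma_+\Gamma_0})$, which is convex and homogeneous of degree one. On the square (\ref{exotic}) it is largest at a corner, where it is at most $\frac45N_1$. Thus Eq.~(\ref{two}) holds for every multiplet. Being subadditive, the right-hand side also bounds their sum. Eq.~(\ref{two}) is therefore valid for inclusive rates, and it contains Eq.~(\ref{old}).

For general $\phi$ put $a_0=(A+2B)/\sqrt2$ and $a_1=A/\sqrt2$. The $B^+$ and $B^0$ amplitudes are $c_\phi a_0\pm s_\phi a_1$, so that
\begin{equation}\label{GX}
\Gamma_X=c_\phi^2|a_0|^2+s_\phi^2|a_1|^2 .
\end{equation}
Eq.~(\ref{min}) reads $N_1\geq a^\dagger Qa$, with
\begin{equation}
Q=\frac{3}{16}\begin{pmatrix}7&-1\\-1&23\end{pmatrix},\quad
Q^{-1}=\frac1{30}\begin{pmatrix}23&1\\1&7\end{pmatrix}.
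\end{equation}
The maximum of $\Gamma_X/N_1$ is the largest eigenvalue of $\Delta Q^{-1}\Delta$, where $\Delta={\rm diag}(c_\phi,s_\phi)$. Define
\begin{equation}
\Lambda_{\alpha,\beta}=\alpha c_\phi^2+\beta s_\phi^2+\sqrt{(\alpha c_\phi^2-\beta s_\phi^2)^2+4c_\phi^2s_\phi^2}\,.
\end{equation}
The eigenvalue is $\Lambda_{23,7}/60\geq23c_\phi^2/30\geq23/60$, which exceeds the $4/15$ of Eq.~(\ref{exotic}). For arbitrary recoil we have therefore
\begin{equation}\label{kF}
N_1\geq\kappa_F\,\Gamma_X,\qquad\kappa_F=60/\Lambda_{23,7}.
\end{equation}
The bound is attained by a nonet recoil with suitable couplings. At $\phi=45^\circ$ it is $\kappa_F=\frac38(15-\sqrt{65})=2.60$.

\subsection{Spin partners}

We now assume (H) alone, and fix the flavours of the $B$ and of the four-quark state. We treat $b$ decay; the $\bar b$ rates follow from {\bf CP}. The colour singlet and colour octet operators have the same Dirac structure,
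\begin{equation}
[\bar c\gamma_\mu(1-\gamma_5)c]\,[\bar s\gamma^\mu(1-\gamma_5)b],
\end{equation}
so the argument covers both, with their interference.

Take the $z$ axis along the motion of the pair. The left-handed $s$ quark moves along $-z$ and has $s_z=+\frac12$. The spin projection $m$ of the pair is thus $0$ if the $b$ spin is up and $-1$ if it is down. The value $m=+1$ is absent. This is the familiar helicity rule at large recoil \cite{LEET}.

The weights follow from the tensor $p_b^\mu p_s^\nu+p_b^\nu p_s^\mu-g^{\mu\nu}p_b\cdot p_s$. In the rest frame of a pair of mass $M=2m_c$, with $s$ quark energy $E$, its $00$ and $zz$ components both equal $E(M+2E)$. The transverse ones add up to $2ME$, and $m_b^2=M(M+2E)$. The states $m=-1$, $m=0$ and $S=0$ therefore have weights
\begin{equation}
t:(1-t):(1-t),\qquad t=\frac{2\eta}{1+2\eta}.
\end{equation}

Since the $B$ meson has spin zero, its light cloud $\ell$ has a spin projection $\sigma$ opposite to that of the $b$ quark. Under (H) all soft physics is contained in the amplitudes
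\begin{equation}
{\cal A}_{j,\sigma}(n)=\langle X_j,n|\,{\cal O}\,|\ell_\sigma\rangle .
\end{equation}
Here $j=0,\pm1$ is the light spin projection in the four-quark state, and $n$ labels the other soft particles. The operator ${\cal O}$ consists of the spinless heavy fields and the Wilson lines, summed over the two colour structures. Up to constant phases and a common factor, the decay amplitudes $M_{m,j}$ are
\begin{equation}\label{amp}
M_{0,j}=\sqrt{1-t}\,{\cal A}_{j,-},\qquad M_{-1,j}=\sqrt t\,{\cal A}_{j,+},
\end{equation}
and $M_{+1,j}=0$.

Write $\|\cdot\|^2$ for the sum of squared moduli over $n$, weighted with the jet function. All directions entering ${\cal O}$ and the weight lie in the plane spanned by time and $z$. The reflection $y\to-y$ is then a symmetry of the soft dynamics, and it reverses $j$ and $\sigma$. Only three independent norms remain:
\begin{align}
w_1&=\|{\cal A}_{+1,-}\|^2=\|{\cal A}_{-1,+}\|^2,\nonumber\\
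w_2&=\|{\cal A}_{+1,+}\|^2=\|{\cal A}_{-1,-}\|^2,\\
w_3&=\|{\cal A}_{0,+}\|^2=\|{\cal A}_{0,-}\|^2.\nonumber
\end{align}
This use of parity follows Falk and Peskin \cite{FP}, and the positivity argument below is of the kind used by Soffer \cite{SOFFER}.

The rates $\Gamma^{(J)}$ into the three $S=1$ states add up to
\begin{equation}\label{W}
W\equiv\Gamma^{(0)}+\Gamma^{(1)}+\Gamma^{(2)}=w_1+w_2+w_3 .
\end{equation}
The $J=1$ state is the antisymmetric combination of $m$ and $j$. The triangle inequality gives
\begin{align}
2\Gamma^{(1)}&=\|M_{0,+1}\|^2+\|M_{-1,+1}\|^2\nonumber\\
&\qquad+\|M_{0,-1}-M_{-1,0}\|^2\nonumber\\
&\leq(1-t)w_1+w_2+tw_3\nonumber\\
&\qquad+2\sqrt{t(1-t)w_2w_3}\,.\label{G1}
\end{align}
Subtracting the last expression from $\frac43W$ leaves
\[
(\tfrac13+t)w_1+\tfrac13w_2+(\tfrac43-t)w_3-2\sqrt{t(1-t)w_2w_3}\,.
\]
This is non-negative, because
\begin{equation}
\tfrac13(\tfrac43-t)-t(1-t)=(t-\tfrac23)^2\geq0 .
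\end{equation}
Whatever the quark masses and the spectator interactions, we obtain
\begin{equation}\label{spin}
\Gamma^{(0)}+\Gamma^{(2)}\geq\tfrac12\,\Gamma^{(1)} .
\end{equation}
In the same way $3\Gamma^{(0)}=\|M_{-1,+1}-M_{0,0}\|^2\leq w_2+w_3$, so the scalar takes at most $W/3$.

At given $t$, Eq.~(\ref{G1}) is a quadratic form in the $\sqrt{w_i}$, and its largest eigenvalue gives
\begin{equation}
\Gamma^{(1)}/W\leq f(t)=\tfrac14\Big[1+t+\sqrt{(1-t)(1+3t)}\Big].
\end{equation}
Equality is reached with two states $n$ that are mirror images. In the first only ${\cal A}_{-1,-}$ and ${\cal A}_{0,+}$ are non-zero, with the phase that saturates Eq.~(\ref{G1}). Both have $j-\sigma=-\frac12$, so $J_z$ is conserved. For $\eta$ between 0.39 and 0.65, $1/f$ lies between 1.55 and 1.51, so the constant $3/2$ loses little.

NRQCD factorization is the special case $w_1=w_2=w_3$ without interference, for which $\Gamma^{(1)}=W/3$. Charm spin symmetry alone would give no bound, since it allows a purely antisymmetric $M_{m,j}$.

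\subsection{Spin and flavour together}

When both (F) and (H) hold, the flavour bound becomes stronger. The soft fields do not see the flavour of the jet, so the initial state $v$ is just the spectator, a triplet. The soft remnant belongs to $3$, $\bar6$ or $15$. For the last two, Eq.~(\ref{schur}) gives $\Gamma_X/N_1\leq\frac36\cdot\frac23=\frac13$.

For a triplet remnant $r_q$ the general amplitude is
\begin{equation}
M(B^+)=A\sum_qr_qX_{u\bar q}+B\,r_u\sum_qX_{q\bar q}.
\end{equation}
Eq.~(\ref{GX}) still holds, while
\begin{align}
N_1&=3|A|^2+3|B|^2+2\,{\rm Re}\,AB^*\nonumber\\
&=\tfrac32|a_0|^2+\tfrac{11}2|a_1|^2-{\rm Re}\,a_0a_1^* .
\end{align}
The inverse of this form is $\frac1{16}\left(\begin{smallmatrix}11&1\\1&3\end{smallmatrix}\right)$. The maximum of $\Gamma_X/N_1$ is then $\Lambda_{11,3}/32$. It is at least $11/32>1/3$, and at most the trace $(11c_\phi^2+3s_\phi^2)/16\leq11/16$. Hence
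\begin{equation}\label{kH}
N_1\geq\kappa_H\Gamma_X,\qquad\kappa_H=32/\Lambda_{11,3}\geq16/11 .
\end{equation}
Summing Eq.~(\ref{spin}) over the nine flavours gives our main result,
\begin{equation}\label{main}
N_0+N_1+N_2\geq\tfrac32\,\kappa_H\,\Gamma_X .
\end{equation}
The coefficient is $\frac32(7-\sqrt{17})=4.32$ at $\phi=45^\circ$, and never less than $24/11$. With $1/f(t)$ in place of $3/2$, it is attained by the product of the extremal spin and flavour amplitudes. No better bound follows from these symmetries.

Part of the result survives arbitrary $SU(3)$ breaking. After averaging over $B^+$ and $B^0$, isospin makes the flavour density matrix of the non-strange states diagonal. Call its entries $\rho_0$ for the singlet and $\rho_1$ for each member of the triplet. Then $\Gamma_X=c_\phi^2\rho_0+s_\phi^2\rho_1\leq c_\phi^2(\rho_0+3\rho_1)$. Isospin and (H) thus give Eq.~(\ref{main}) with $1/c_\phi^2$ in place of $\kappa_H$.

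All these bounds hold separately in each bin of the recoil mass $m_R$, which is invariant under every symmetry we have used.

\section{Footprints in Non-leptonic $B$ Decays}
\label{foot}

\subsection{$B\to\psi+X$}

We start from the inclusive LHCb result \cite{LHCB}
\begin{equation}\label{data}
B(b\to X(3872)+\ldots)\,B(X\to\psi\pi^+\pi^-)=(4.3\pm0.5)\times10^{-5}.
\end{equation}
As in Ref.~\cite{BOEFT}, we apply this $b$-hadron average to $B$ mesons. We neglect the Cabibbo suppressed part. With $B(X\to\psi\omega)/B(X\to\psi\pi^+\pi^-)=1.1\pm0.4$ \cite{PDG}, the hadronic decays of the $X(3872)$ alone yield
\begin{equation}
Y_X=(9.0\pm2.0)\times10^{-5}
\end{equation}
$\psi$ per $B$ decay. Its total inclusive branching ratio is $(1.0\pm0.3)\times10^{-3}$ \cite{BOEFT}.

To turn production rates into $\psi$ yields we need one more hypothesis, also made in Ref.~\cite{BMPPR}:
\begin{itemize}
\item[(D)] The members of the $J^{++}$ nonet share a branching ratio $b_J$ into $\psi$ and light hadrons.
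\end{itemize}
Put $r=\min(b_0,b_2)/b_1$. Eqs.~(\ref{spin}) and (\ref{kH}) bound the yield of the three nonets by
\begin{equation}\label{yield}
Y\geq\kappa_H\,(1+r/2)\,Y_X .
\end{equation}
Exact spin symmetry means $r=1$. The numbers are collected in Table~\ref{t1}. The column $\phi=16^\circ$ identifies $\tan\phi$ with the measured ratio $0.29\pm0.04$ of the $\psi\rho$ and $\psi\omega$ couplings \cite{LHCBW}.

\begin{table}[t]
\caption{Lower bounds and the hypotheses they use. Errors from the input data are about 30\% for $B_{\rm tot}$, the branching ratio into the three nonets, and 22\% for $Y$.}
\label{t1}
\begin{tabular}{llccc}
\hline
 & & $\phi=0$ & $16^\circ$ & $45^\circ$\\
\hline
$N_1/\Gamma_X$ & F & 1.30 & 1.41 & 2.60\\
$N_1/\Gamma_X$ & F, H & 1.45 & 1.57 & 2.88\\
$\sum_JN_J/\Gamma_X$ & isospin, H & 1.50 & 1.62 & 3.00\\
$\sum_JN_J/\Gamma_X$ & F, H & 2.18 & 2.36 & 4.32\\
$10^3B_{\rm tot}$ & F, H & 2.2 & 2.4 & 4.3\\
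$10^4Y$ & F, D & 1.2 & 1.3 & 2.3\\
$10^4Y$ ($r=0$) & F, H, D & 1.3 & 1.4 & 2.6\\
$10^4Y$ ($r=1$) & F, H, D & 2.0 & 2.1 & 3.9\\
\hline
\end{tabular}
\end{table}

For the $u\bar u$ assignment, the hypotheses (F) and (D) of Ref.~\cite{BMPPR} now give $2.3\times10^{-4}$, six times the $3.8\times10^{-5}$ derived there. Adding (H) and exact spin symmetry gives
\begin{equation}
Y\geq(3.9\pm0.9)\times10^{-4}.
\end{equation}
Of this tenfold gain, a factor 2.3 comes from the larger coefficient. A factor 4.5 comes from the inclusive data, to which Eq.~(\ref{old}) could not be applied.

One can avoid the $b$-hadron average altogether. The four measured modes $B^{+,0}\to XK$ and $XK\pi$ \cite{BELLE1,BELLE2} already contribute $(1.6\pm0.2)\times10^{-5}$ to the $B$ meson average of Eq.~(\ref{data}). Using only these multiplies the absolute bounds by 0.37.

It remains to show that these $\psi$ are slow. Consider $B\to X+R$ followed by $X\to\psi+h$. Here $X$ is any narrow state of mass $M_X$ and definite parity, its decay conserves parity, and $h$ has invariant mass $m_h$. Define
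\begin{equation}\label{Ebar}
\bar E=\frac{(M_B^2+M_X^2-m_R^2)(M_X^2+m_\psi^2-m_h^2)}{4M_BM_X^2}.
\end{equation}
We claim that {\em at least half of the $\psi$ have energy at most $\gamma_B\bar E$ in the $\Upsilon(4S)$ frame}, where $\gamma_B$ is the Lorentz factor of the $B$.

Parity acts on the spin states of $X$ at rest as a multiple of the identity. After summing over final spins and the internal variables of $h$, the $\psi$ distribution in the $X$ frame is therefore even under reversal of its momentum, for any polarization. The energy in the $B$ frame is then $\bar E+\delta$, with $\delta$ symmetrically distributed.

The $B$ is spinless, so the energy in the $\Upsilon(4S)$ frame is $\gamma_B[\bar E+\delta+\beta_B\,p(\bar E+\delta)\,u]$. Here $\beta_B$ is the $B$ velocity, $p(E)=\sqrt{E^2-m_\psi^2}$, and $u$ is uniform in $[-1,1]$ and independent of $\delta$. Let $g(z)=\min(z,1)$. For $\delta>0$, the probabilities of falling below $\gamma_B\bar E$ at $-\delta$ and at $+\delta$ add up to
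\[
1+\frac12\,g\Big(\frac{\delta}{\beta_Bp(\bar E-\delta)}\Big)-\frac12\,g\Big(\frac{\delta}{\beta_Bp(\bar E+\delta)}\Big).
\]
This is at least 1, since $g$ and $p$ are non-decreasing. The claim follows.

$\bar E$ decreases with $m_R$ and $m_h$ and is convex in $M_X^2$. Evaluating Eq.~(\ref{Ebar}) at the ends of a mass interval thus bounds the median for any mixture of such decays. The results are in Table~\ref{t2}.

\begin{table}[t]
\caption{Upper bounds on the median $\psi$ momentum in the $\Upsilon(4S)$ frame for $3.87\leq M_X\leq4.2$. All values are in GeV. We use $M_B=5.2796$, $m_\psi=3.0969$, $m_K=0.4937$ and $\gamma_B=1.00191$.}
\label{t2}
\begin{tabular}{lccc}
\hline
 & any $m_h$ & $m_h\geq0.49$ & $m_h\geq0.71$\\
\hline
$m_R\geq m_K$ & 1.19 & 1.10 & 1.00\\
$m_R\geq0.89$ & 1.07 & 0.98 & 0.87\\
\hline
\end{tabular}
\end{table}

The system recoiling against the $X(3872)$ carries strangeness, so $m_R\geq m_K$, and our bounds hold within that range. At least half of each yield in Table~\ref{t1} therefore lies below 1.19 GeV. For decays through the $\rho$ and $\omega$ peaks the median is at most 1 GeV.

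For $r=1$ the slow yield is at least $(1\mbox{--}2)\times10^{-4}$, depending on $\phi$. This is to be compared with the excess of $6\times10^{-4}$. The comparison is only indicative: the momentum windows differ, and the fitted octet matrix elements in the NRQCD curve may already absorb some of this feed-down.

\subsection{$B\to\eta_c+X$}

An excess of soft $\eta_c$ was anticipated qualitatively in Refs.~\cite{CHW,BMPPR}. Under (H) the amplitude for the $S=0$ partner is $\sqrt{1-t}\,{\cal A}_{j,-}$. Its rate is $(1-t)(w_1+w_2+w_3)$, so Eq.~(\ref{W}) gives, for each flavour,
\begin{equation}\label{eta}
\Gamma(1^{+-})=\frac{\Gamma^{(0)}+\Gamma^{(1)}+\Gamma^{(2)}}{1+2\eta}.
\end{equation}
The same ratio follows from NRQCD factorization \cite{BMR}. What is new is that spectator interactions cannot change it, although they can spoil the ratios $1:3:5$.

With exact spin symmetry this state decays into $\eta_c$ as often as its partners decay into $\psi$. For $\eta$ between 0.39 and 0.65, the multiplet then produces between 0.56 and 0.43 $\eta_c$ for each $\psi$.

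\section{Conclusions}
\label{concl}

The production of the $X(3872)$ in $B$ decays sets a floor on the production of its partners, however the spectator quark takes part. Flavour symmetry gives the inclusive bounds (\ref{two}) and (\ref{kF}). The heavy quark limit adds the spin bound (\ref{spin}) and leads to Eq.~(\ref{main}). For a $u\bar u$ state in the symmetry limit, the yield guessed in Ref.~\cite{BMPPR} turns out to be a minimum. For the smaller mixing suggested by present data, the minimum is $2.1\times10^{-4}$.

These statements are conditional, and we have not shown that four-quark states account for the whole excess. The partners of the $X(3872)$ are not established. Corrections to (H) need not be small, since the $s$ quark has an energy of only about 1 GeV. Hypothesis (D) and the value $r=1$ are sensitive to open charm thresholds, and the quoted errors cover none of these effects. The production bounds do not depend on (D) or $r$. The yield $Y_X$ and the bound on the median momentum need none of the three hypotheses.

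Separate inclusive measurements of $X(3872)$ production in $B^+$ and $B^0$ decays would sharpen the bounds through Eq.~(\ref{two}). An inclusive observation of the $0^{++}$ and $2^{++}$ partners would test Eq.~(\ref{spin}) directly.

\end{document}
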